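\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Lin}{\mathscr{L}}
\newcommand{\Mod}{\mathscr{M}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathrm{d}}
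\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Cs}{\mathrm{Cs}}
\newcommand{\NN}{\mathsf{N}_{\T,\alpha}}
\newcommand{\UU}{\mathsf{U}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\title{Localization for the Chern Character of Finitely Summable Fredholm Modules over dg Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"uneysu and Ludewig proved that the loop space Chern character of the Dirac operator is cohomologous to an integral over the constant loops. We prove a formula of the same shape for every finitely summable even spectral triple, over its algebra of non-commutative forms. Connes' character replaces the $\hat A$-form, and no regularity is assumed. Over an arbitrary non-negatively graded dg algebra, we show that the value of the Chern character on a cycle depends only on a finite jet of the cycle, with a sharp bound on the order. Under hypotheses of Connes--Moscovici type we prove a residue formula. An example shows that, over a general dg algebra, finite summability and regularity do not suffice for a local cocycle to exist.
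\end{abstract}

\tableofcontents

\section{Introduction}

Following Witten and Alvarez-Gaum\'e, Atiyah \cite{At} and Bismut \cite{Bi} read the index theorem as a Duistermaat--Heckman formula on the loop space of a spin manifold $X$: the path integral of an equivariantly closed form should depend only on its restriction to the constant loops. G\"uneysu and Ludewig \cite{GL} made this rigorous in the cyclic model of Getzler, Jones and Petrack \cite{GJP}. To a $\vartheta$-summable Fredholm module $\Mod=(\Hil,\cc,Q)$ over a locally convex dg algebra $\Omega$ they attach a Chern character $\Ch_{\Mod_\T}$, which extends the JLO cocycle \cite{JLO}. It lies in the complex $\NN(\Omega)$ of Chen normalized analytic cochains, whose arguments have the form $\theta_j=\theta_j'+\sigma\theta_j''$ with $\theta_j',\theta_j''\in\Omega$.

In this model, restricting to the constant loops and then applying a closed graded trace $\tau$ on $\Omega$ gives the cochain
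\begin{equation}\label{mutau}
\mu_\tau(\theta_0,\dots,\theta_N)=\frac1{N!}\,\tau(\theta_0'\theta_1''\cdots\theta_N'').
\end{equation}
The localization theorem \cite[Thm.~E]{GL} says that for the Dirac operator on an even-dimensional $X$, the Chern character is cohomologous to $\mu_\tau$ with $\tau=(2\pi i)^{-\dim(X)/2}\int_X\hat A(X)\wedge(\,\cdot\,)$. So the Chern character exists in great generality, while localization is known for Dirac operators. In \cite[\S9]{GL} it is suggested that there should be an extension in the manner of Connes and Moscovici \cite{CM95}. This leads to the question:
\begin{center}
\emph{For which Fredholm modules does the Chern character localize?}
\end{center}

We say that $\Mod$ has \emph{dimension $\le p$} if $\Tr e^{-tQ^2}=O(t^{-p/2})$ as $t\to0$. Every spectral triple over an algebra $\A$ defines a module over the dg algebra $\Omega_\A$ of non-commutative forms. Our main result is that here finite dimension is all that localization requires.

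\begin{thmA}
Let $(\Hil,\cc,Q)$ be an even spectral triple of dimension $\le p$ over a unital locally convex algebra $\A$, and let $n>p-1$ be even. There is a continuous closed graded trace $\tau$ on $\Omega_\A$, of degree at most $n$, such that $\Ch_{\Mod_\T}$ is cohomologous to $\mu_\tau$ in $\NN(\Omega_\A)$. If $Q$ is invertible and $J=Q|Q|^{-1}$, one can take Connes' character
\begin{equation}\label{tau}
\tau(a_0\,da_1\cdots da_n)=\tfrac12\,(n/2)!\,\Str\bigl(J[J,\cc(a_0)]\cdots[J,\cc(a_n)]\bigr).
\end{equation}
\end{thmA}

There is no hypothesis on iterated commutators or on zeta functions. We also drop condition (A1) of \cite{GL}, which asks that all operators $\cc(\theta)$ preserve the domain of $Q$. If $Q$ has a kernel, $\tau$ acquires a term of degree zero, given in \eqref{taugeneral}.

To treat a general dg algebra, give $\Omega^j$ and $\sigma\Omega^j$ the \emph{weight} $j$, and add the weights along a chain. For $\Omega=\Omega(X)$, the iterated integral of a chain of weight $w$ is $O(s^w)$ when loops and tangent vectors are shrunk by a factor $s$ in a chart. The components of weight $\le w$ thus play the role of a $w$-jet at the constant loops. We call a cochain \emph{local of order $\le w$} if it vanishes in weights $>w$.

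\begin{thmB}
Let $\Mod$ be a Fredholm module of dimension $\le p$ over a locally convex dg algebra. Then $\Ch_{\Mod_\T}$ takes the same value on any two entire cycles whose components of weight $\le p$ agree. For even $p\ge2$, this is false with ``weight $<p$'' in place of ``weight $\le p$''.
\end{thmB}

The next theorem is the extension suggested in \cite[\S9]{GL}. Its hypotheses are stated in \S\ref{SecResidue}.

\begin{thmC}
Assume that each $\Omega^j$ is a Fr\'echet space and that $\Omega^0$ is locally multiplicatively convex. Let $\Mod$ be regular, of dimension $\le p$, and with the continuation property. Then $\Ch_{\Mod_\T}$ is cohomologous in $\NN(\Omega)$ to the residue cocycle \eqref{residue}, which is local of order $\le p$. For the Dirac operator, this is the cocycle of \cite[Thm.~E]{GL}.
\end{thmC}

One would like to combine Thm.~A and Thm.~B into the statement that every finitely summable module over every dg algebra has a local representative. That statement is false.

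\begin{thmD}
There is a regular Fredholm module of dimension $\le4$ over a Fr\'echet dg algebra $\Omega$ with $\Omega^0=C^\infty(S^1\times S^1)$ whose Chern character is not cohomologous in $\NN(\Omega)$ to a local cochain of any order.
\end{thmD}

The spectral triple over $\Omega^0$ in this example is pseudodifferential, so the theorem of \cite{CM95} applies to it. The obstruction comes from Chen normalization. In the ungraded theory one passes to a finite cocycle by cutting off the transgression cochain in some degree. The Chen relations couple weight $w$ to weight $w+1$, and such a cut-off destroys them. For Thm.~A we instead deform $Q$ through bounded operators which agree with $\lambda J$ up to finite rank, and subtract a Taylor polynomial in $\lambda$. The subtraction respects the Chen relations. The main work is an estimate for the remainder that is uniform in $\lambda$ and in the length of the chain.

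\medskip

We comment on earlier work. Further proofs and refinements of \cite[Thm.~E]{GL} for Dirac operators are due to Ludewig and Yi \cite{LY} and to G\"uneysu and Miehe \cite{GM}. Landi \cite{La} axiomatizes the rescaling argument of \cite{LY}. Miehe \cite{Mi} constructs the Chern character of odd modules, assuming (A1). The ungraded models for Thm.~A and Thm.~C are the theorems of Connes and Moscovici in \cite{CM93} and \cite{CM95}. As in Higson \cite{Hi} and Carey, Phillips, Rennie and Sukochev \cite{CPRS}, we need no decay of zeta functions on vertical lines. Our algebraic computations follow the Chern--Weil method of Quillen \cite{Qu} and \cite{GL}. The estimates of \S\ref{SecQuant} combine three known devices: contour integrals for form-bounded perturbations (see \cite{DS}), iterated integrals as entries of an operator matrix exponential (see \cite{GM}), and an inequality for matrix exponentials due to Cohen \cite{Coh}.

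\medskip

The paper is organized as follows. In \S\ref{SecMod} and \S\ref{SecAlg} we fix the setting. In \S\ref{SecQuant} and \S\ref{SecChern} we construct the Chern character without (A1) and prove the first part of Thm.~B. Thm.~A is proved in \S\ref{SecUniv} and Thm.~C in \S\ref{SecResidue}. The examples in \S\ref{SecEx} complete Thm.~B and prove Thm.~D.

\medskip

\textit{Conventions.} All dg algebras are unital, complex and non-negatively graded, and all modules are even. Commutators are graded. The letter $\nu$ denotes a continuous seminorm which may grow from line to line. It never depends on the length $N$ of a chain or on a deformation parameter. We write $\|\cdot\|_1$ for the trace norm and $s_1\ge s_2\ge\cdots$ for singular values.

\section{Fredholm Modules over Locally Convex dg Algebras}\label{SecMod}

Let $\Omega=\bigoplus_{j\ge0}\Omega^j$ be a dg algebra which is the locally convex direct sum of the $\Omega^j$, with continuous differential and jointly continuous product.

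\begin{definition}[Modules]
A \emph{weak module} $\Mod=(\Hil,\cc,Q)$ consists of a $\Z_2$-graded Hilbert space, a continuous, unital, parity-preserving linear map $\cc:\Omega\to\Lin(\Hil)$, and an odd self-adjoint operator $Q$. It is a \emph{module} if, for $f\in\Omega^0$ and $\theta\in\Omega$, the operator $\cc(f)$ preserves the domain of $Q$ and
\begin{equation}\label{mult}
[Q,\cc(f)]=\cc(df),\qquad \cc(f\theta)=\cc(f)\cc(\theta),\qquad \cc(\theta f)=\cc(\theta)\cc(f).
\end{equation}
A module is a \emph{$\vartheta$-summable Fredholm module} if $\Tr e^{-tQ^2}<\infty$ for all $t>0$. It has \emph{dimension $\le p$}, where $p\ge0$, if this trace is $O(t^{-p/2})$ as $t\to0$.
\end{definition}

\begin{example}[Spectral triples]
An even spectral triple over a unital locally convex algebra $\A$ consists of a unital representation $\cc$ by even operators and an odd self-adjoint operator $Q$ with compact resolvent, such that $\cc(a)$ preserves the domain of $Q$ and $\|\cc(a)\|+\|[Q,\cc(a)]\|\le\nu(a)$. Give $\Omega_\A^j=\A\otimes(\A/\C)^{\otimes j}$ the projective topology. Then
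\begin{equation}\label{universal}
\cc(a_0\,da_1\cdots da_j)=\cc(a_0)[Q,\cc(a_1)]\cdots[Q,\cc(a_j)]
\end{equation}
defines a module over $\Omega_\A$; compare \cite[Example~2.2]{GL}.
\end{example}

We use three operations on modules. The \emph{rescaling} $\Mod^t$ has the operator $t^{1/2}Q$ and the map $t^{j/2}\cc$ on $\Omega^j$. The \emph{truncation} replaces $\cc$ by zero on $\Omega^j$ for $j\ge2$. Both preserve \eqref{mult}. Finally, let $P_\ell$ be even orthogonal projections of finite rank which commute with $Q$ and increase to the identity. The \emph{compression} $(P_\ell\Hil,P_\ell\cc P_\ell,P_\ell Q)$ is a finite-dimensional weak module. If $Q$ has compact resolvent, $P_\ell$ is its spectral projection for $[-\ell,\ell]$.

\section{Algebraic Preliminaries}\label{SecAlg}

We recall the complexes of \cite[\S3]{GL}. Let $\Omega_\T=\Omega[\sigma]$, where $\sigma$ has degree $-1$, is graded central and has square zero. The differential is $d_\T(\theta'+\sigma\theta'')=d\theta'-\sigma d\theta''-\theta''$. We extend $\cc$ by $\cc(\theta)=\cc(\theta')$.

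Chains are elements of $\bigoplus_N\Omega_\T\otimes(\Omega_\T/\C)^{\otimes N}$. With $m_k=|\theta_0|+\dots+|\theta_k|-k$, the total differential $\partial=\underline d_\T+\underline b+\underline B$ is
\begin{align*}
\partial(\theta_0,\dots,\theta_N)={}&(d_\T\theta_0,\theta_1,\dots,\theta_N)-\sum_{k=1}^N(-1)^{m_{k-1}}(\theta_0,\dots,d_\T\theta_k,\dots,\theta_N)\\
&+\sum_{k=0}^{N-1}(-1)^{m_k}(\theta_0,\dots,\theta_k\theta_{k+1},\dots,\theta_N)\\
&-(-1)^{(|\theta_N|-1)m_{N-1}}(\theta_N\theta_0,\theta_1,\dots,\theta_{N-1})\\
&+\sum_{k=0}^N(-1)^{(m_k+1)m_N}(1,\theta_{k+1},\dots,\theta_N,\theta_0,\dots,\theta_k).
\end{align*}
A cochain $\varphi$ is \emph{analytic} if
\begin{equation}\label{analytic}
|\varphi(\theta_0,\dots,\theta_N)|\le\frac{\nu(\theta_0)\cdots\nu(\theta_N)}{\lfloor N/2\rfloor!}.
\end{equation}
Factors $C^{N+1}$ can be absorbed into $\nu$. We take $\nu$ additive over the summands $\Omega^j$ and $\sigma\Omega^j$. It then suffices to check \eqref{analytic} on \emph{homogeneous} chains, meaning that each entry lies in one summand.

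\emph{Entire chains} are obtained by completing for the seminorms $\sum_N\pi_{\nu,N}(c_N)/\lfloor N/2\rfloor!$, where $\pi_{\nu,N}$ is the projective tensor seminorm. Analytic cochains, the differential and the projections onto the weight components all extend to entire chains.

Let $\UU$ be the span of the following chains, where $f\in\Omega^0$ and $0\le i\le N$:
\begin{align}
&(\sigma\theta_0,\theta_1,\dots,\theta_N)\quad\text{and}\quad(\theta_0,\dots,\theta_i,f,\theta_{i+1},\dots,\theta_N),\tag{N1}\\
&\textstyle\sum_{k=0}^N(\theta_0,\dots,\theta_k,\sigma,\theta_{k+1},\dots,\theta_N)-(\theta_0,\dots,\theta_N),\tag{N2}\\
&(\dots,\theta_i,df,\theta_{i+1},\dots)-(\dots,\theta_if,\theta_{i+1},\dots)+(\dots,\theta_i,f\theta_{i+1},\dots).\tag{N3}
\end{align}
For $i=N$, the last term of (N3) is $(f\theta_0,\theta_1,\dots,\theta_N)$.

\begin{definition}[Chen normalization]
The complex $\NN(\Omega)$ consists of the analytic cochains vanishing on $\UU+\partial\UU$. A \emph{cycle} is an entire chain $c$ with $\partial c$ in the closure of $\UU+\partial\UU$.\footnote{We use the signs of the arXiv version of \cite{GL}, where (N2) is the image of $S-\mathrm{id}$. As in \cite{Mi}, we add $\partial\UU$ in order to obtain a subcomplex.}
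\end{definition}

For analytic cochains vanishing on $\UU$, we write $\varphi\sim\psi$ if $\varphi-\psi=\eta\circ\partial$ with $\eta$ analytic and $\eta|_\UU=0$. Then $\eta$ also vanishes on $\partial\UU$. Hence, if $\varphi$ is closed, $\varphi\sim\psi$ means that the two are cohomologous cocycles in $\NN(\Omega)$. In particular they agree on cycles.

\section{The Quantization Map}\label{SecQuant}

Let $V$ be the domain of $Q$, so that $V\subset\Hil\subset V^*$. For $A\in\Lin(V,V^*)$ and $r\ge1$, put
\[
|A|_r=\bigl\|(Q^2+r^2)^{-1/2}A(Q^2+r^2)^{-1/2}\bigr\|.
\]
If $A$ is bounded on $\Hil$, then $|A|_r\le\|A\|/r^2$ and $|[Q,A]|_r\le2\|A\|/r$. For $A_j\in\Lin(V,V^*)$, define
\begin{equation}\label{bracket}
\{A_1,\dots,A_M\}_{Q^2}=\frac1{2\pi i}\int_\gamma e^\zeta\,RA_1R\cdots A_MR\,\dd\zeta,\qquad R=(\zeta+Q^2)^{-1}.
\end{equation}
Here $\gamma$ consists of the rays $1+e^{\pm3\pi i/4}[0,\infty)$, oriented upwards. On $\gamma$, the map $R:V^*\to V$ is uniformly bounded. If the $A_j$ map $V$ to $\Hil$, Laplace inversion identifies \eqref{bracket} with the bracket of \cite{GL},
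\[
\int_{0\le u_1\le\dots\le u_M\le1}e^{-u_1Q^2}A_1e^{-(u_2-u_1)Q^2}\cdots A_Me^{-(1-u_M)Q^2}\,\dd u.
\]

\begin{lemma}\label{finite}
Let $\dim\Hil<\infty$. Let $h_1\le h_2\le\cdots$ be the eigenvalues of $Q^2$ on $\Hil^{M+1}$. For $q>0$ and $L\le(M+1)\dim\Hil$,
\[
\sum_{i\le L}s_i\bigl(\{A_1,\dots,A_M\}_{Q^2}\bigr)^q\le\Bigl(2^Me^{r^2/2}\prod_j|A_j|_r\Bigr)^q\sum_{i\le L}e^{-qh_i/2}.
\]
\end{lemma}

\begin{proof}
By homogeneity, assume $|A_j|_r=1/2$. Let $\mathbf G$ be the operator on $\Hil^{M+1}$ with $Q^2$ on the diagonal and $-A_j$ in position $(j-1,j)$. The bracket is the $(0,M)$ entry of $e^{-\mathbf G}$, and $\re\mathbf G\ge(Q^2-r^2)/2$. The derivation induced by $\mathbf G$ on the $k$-th exterior power therefore has real part at least $\sum_{i\le k}(h_i-r^2)/2$. Hence
\[
\prod_{i\le k}s_i(e^{-\mathbf G})=\|\Lambda^ke^{-\mathbf G}\|\le\prod_{i\le k}e^{(r^2-h_i)/2}\qquad\text{for all }k.
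\]
These inequalities between products imply the corresponding inequalities between sums of $q$-th powers \cite[\S II.3]{Bh}.
\end{proof}

\begin{lemma}\label{infinite}
Suppose that $\Tr e^{-tQ^2}<\infty$ for all $t>0$. Then
\[
\|\{A_1,\dots,A_M\}_{Q^2}\|_1\le(M+1)\,2^Me^{r^2/2}\Tr(e^{-Q^2/2})\prod_j|A_j|_r.
\]
If $A_j^\ell$ are operators on $P_\ell\Hil$ which converge to $A_j$ strongly in $\Lin(V,V^*)$, then their brackets converge to that of the $A_j$ in trace norm.
\end{lemma}

\begin{proof}
The map $R:\Hil\to V$ is compact, so the integrands in \eqref{bracket} converge in operator norm. By dominated convergence, so do the brackets. Lemma~\ref{finite} with $q=1/2$ gives $s_i\le Ci^{-2}$ for the brackets, uniformly in $\ell$, and hence also for their limit. The singular values of the differences thus tend to zero and have a summable majorant. This proves the second claim. The first follows by taking $A_j^\ell=P_\ell A_jP_\ell$ and $q=1$.
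\end{proof}

As in \cite[\S4]{GL}, set
\[
F(\theta)=\cc(d_\T\theta)-[Q,\cc(\theta)],\qquad F(\theta_1,\theta_2)=(-1)^{|\theta_1|}\bigl(\cc(\theta_1\theta_2)-\cc(\theta_1)\cc(\theta_2)\bigr).
\]
These operators lie in $\Lin(V,V^*)$ for every weak module. The \emph{quantization map} is
\begin{equation}\label{Phi}
\Phi(\theta_1,\dots,\theta_N)=\sum_{M,I}(-1)^M\{F(\theta_{I_1}),\dots,F(\theta_{I_M})\}_{Q^2}.
\end{equation}
The sum runs over the partitions $I$ of $\{1,\dots,N\}$ into $M$ consecutive blocks of length one or two. There are at most $2^N$ of them, and $M\ge N/2$. For $N=0$ we have $\Phi=e^{-Q^2}$.

Now consider a smooth family of weak modules, with derivatives $\dot Q$ and $\dot\cc$. Let $\varepsilon$ be an odd variable with $\varepsilon^2=0$. Define $\Phi_\varepsilon$ by replacing $Q^2$ with $Q^2+\varepsilon\dot Q$ and $F(\theta)$ with $F(\theta)-\varepsilon\dot\cc(\theta)$ in \eqref{Phi}; thus $R$ becomes $R-R\varepsilon\dot QR$. Define operator-valued cochains $E$ and $\Psi$ by
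\[
\cc(\theta_0)\Phi_\varepsilon(\theta_1,\dots,\theta_N)=E(\theta_0,\dots,\theta_N)+\varepsilon\Psi(\theta_0,\dots,\theta_N).
\]
Then $E=\cc(\theta_0)\Phi$. The cochain $\Psi$ is a signed sum of at most $(2N+1)2^N$ terms. Each arises from a term of $E$ by inserting $\dot Q$ in the bracket, or by replacing one $F(\theta_j)$ with $\dot\cc(\theta_j)$. We call this entry the \emph{special} one.

\begin{proposition}[Fundamental estimate]\label{fund}
Let $\Mod$ be $\vartheta$-summable, and let $E^t,\Psi^t$ belong to the family $\Mod^t$, $0<t\le1$. On a homogeneous chain of weight $w$,
\[
\|E^t\|_1+t\|\Psi^t\|_1\le t^{w/2}\Tr(e^{-tQ^2/2})\,\frac{\nu(\theta_0)\cdots\nu(\theta_N)}{\lfloor N/2\rfloor!}.
\]
The same bound holds for all compressions.
\end{proposition}

\begin{proof}
For a block $I$ we have
\begin{equation}\label{Fbound}
|F(\theta_I)|_r\le r^{-|I|}\prod_{i\in I}\nu(\theta_i).
\end{equation}
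For $\Mod^t$, with $|\cdot|_r$ formed from $t^{1/2}Q$, each entry of weight $j$ contributes a further factor $t^{j/2}$. The entry $t\dot\cc(\theta)$ obeys the same bound as $F(\theta)$, and $|t\dot Q|_r\le1$. Apply Lemma~\ref{infinite} with $r^2=N+1$, and use
\begin{equation}\label{stirling}
e^{r^2/2}r^{-N}\le C^{N+1}/\lfloor N/2\rfloor!.\qedhere
\end{equation}
\end{proof}

\section{The Chern Character and its Transgression}\label{SecChern}

Whenever the operators are trace-class, we set $\Ch=\Ch_{\Mod_\T}=\Str E$ and $\Cs=\Str\Psi$. Under (A1), $\Ch$ is the Chern character of \cite{GL}. We write $\Ch^t$ and $\Cs^t$ for the cochains of the family $\Mod^t$.

\begin{theorem}[Closedness and invariance]\label{basic}
The Chern character of a $\vartheta$-summable Fredholm module is a cocycle in $\NN(\Omega)$. The cochains $\Cs^t$ vanish on $\UU$, and
\begin{equation}\label{transscale}
\Ch-\Ch^t=\int_t^1\Cs^u\circ\partial\,\dd u,\qquad 0<t\le1.
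\end{equation}
In particular $\Ch\sim\Ch^t$. Moreover, the class of $\Ch$ depends only on $Q$ and $\cc|_{\Omega^0}$.
\end{theorem}

The proof rests on two algebraic propositions.

\begin{proposition}[Chen normalization]\label{normal}
Consider a family of modules in which $\cc|_{\Omega^0}$ is constant. Then $E$ and $\Psi$ vanish on (N1), on (N2), and on (N3) for $i<N$. On (N3) with $i=N$, their values are $[\cc(f),E(\theta_0,\dots,\theta_N)]$ and $[\cc(f),\Psi(\theta_0,\dots,\theta_N)]$.
\end{proposition}

\begin{proof}
In this proof, $F$ and $R$ include their $\varepsilon$-terms. The claim for (N1) follows from $\cc(\sigma\theta_0)=0$ and $F(f)=F(f,\theta)=F(\theta,f)=0$.

We have $F(\sigma)=-1$ and $F(\sigma,\theta)=F(\theta,\sigma)=0$. So inserting $\sigma$ in all positions replaces each factor $R$ of the integrand in turn by $R^2=-\partial_\zeta R$. Integration by parts in $\zeta$ gives (N2).

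For (N3), the relations \eqref{mult} and their derivatives give
\begin{gather*}
F(\theta f)=F(\theta)\cc(f)+F(\theta,df),\qquad F(f\theta)=\cc(f)F(\theta)-F(df,\theta),\\
F(\theta_1,\theta_2f)=F(\theta_1,\theta_2)\cc(f),\qquad F(f\theta_1,\theta_2)=\cc(f)F(\theta_1,\theta_2),\\
F(\theta_1f,\theta_2)=F(\theta_1,f\theta_2),\qquad \cc(f)R-R\cc(f)=-RF(df)R.
\end{gather*}
These make sense because $\cc(f)$ acts boundedly on $V$ and $V^*$. Evaluate the integrand on $(\dots,\theta_if,\theta_{i+1},\dots)-(\dots,\theta_i,f\theta_{i+1},\dots)$. The terms in which $i$ and $i+1$ share a block cancel. In the other terms, move $\cc(f)$ out of its block. This produces the terms of $(\dots,\theta_i,df,\theta_{i+1},\dots)$ in which $df$ shares a block with a neighbour. What remains contains $\cc(f)R-R\cc(f)$, and gives the terms in which $df$ is a block by itself. For $i=N$, the same computation applies with $E\cc(f)+\varepsilon\Psi\cc(f)$ in place of the value on the second chain.
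\end{proof}

\begin{proposition}[Transgression formula]\label{trans}
For a smooth family of finite-dimensional weak modules, $\Ch\circ\partial=0$ and $\Cs\circ\partial=\frac{\dd}{\dd s}\Ch$.
\end{proposition}

\begin{proof}
We show that $\Ch_\varepsilon=\Ch+\varepsilon\Cs$ satisfies $\Ch_\varepsilon\circ\partial=\varepsilon\partial_s\Ch_\varepsilon$. All signs in $\partial$ and $F$ are Koszul signs, if each of $\theta_1,\dots,\theta_N$ is thought of as preceded by an odd symbol. After extending scalars to a Grassmann algebra, we may therefore assume that $\theta_1,\dots,\theta_N$ are odd.

Let $e_{ij}$ be matrix units, and put $\xi=\sum_j\theta_je_{j-1,j}$ and $\Theta=\theta_0e_{N,0}$. Write $\xi^\bullet=\sum_{k\ge0}\xi^{\otimes k}$. The generalized trace gives $\tr(\Theta,\xi^\bullet)=(\theta_0,\dots,\theta_N)$. With $\nabla=d_\T-[\xi,\cdot\,]$ and $\varrho=\xi^2-d_\T\xi$, we have $\nabla\varrho=0$ and
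\begin{equation}\label{generating}
\partial\tr(\Theta,\xi^\bullet)=\tr(\nabla\Theta,\xi^\bullet)+(-1)^{|\Theta|}\tr(\Theta,\xi^\bullet,\varrho,\xi^\bullet)+\tr(1,\xi^\bullet,\Theta,\xi^\bullet).
\end{equation}
This identity holds for any odd matrix $\xi$. In our case all sums are finite.

Put $\mathbf Q=Q+\varepsilon\partial_s-\cc(\xi)$ and $\mathbf F=\mathbf Q^2-\cc(\varrho)$, and write $\{Y\}=\int_0^1e^{-u\mathbf F}Ye^{-(1-u)\mathbf F}\dd u$. The Dyson series gives
\[
\Phi_\varepsilon(\xi^\bullet)=e^{-\mathbf F},\qquad\Phi_\varepsilon(\xi^\bullet,\Xi,\xi^\bullet)=\bigl\{[\mathbf Q,\cc(\Xi)]-\cc(\nabla\Xi)\bigr\}.
\]
For $\Xi=\varrho$, the last expression is $-\{[\mathbf Q,\mathbf F]\}=[\mathbf Q,e^{-\mathbf F}]$. Also $\Str\{Y\}=\Str(Ye^{-\mathbf F})$. When we apply $\Ch_\varepsilon$ to \eqref{generating}, the two terms with $\cc(\nabla\Theta)$ cancel. We are left with
\[
\Str\bigl[\mathbf Q,\cc(\Theta)e^{-\mathbf F}\bigr]=\varepsilon\partial_s\Str\bigl(\cc(\Theta)e^{-\mathbf F}\bigr).\qedhere
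\]
\end{proof}

\begin{proof}[Proof of Thm.~\ref{basic}]
Prop.~\ref{fund} gives analyticity, and Prop.~\ref{normal} gives the vanishing on $\UU$. The bracket entries of the compressions converge strongly in $\Lin(V,V^*)$ to those of $\Mod^t$. By Lemma~\ref{infinite} and dominated convergence, Prop.~\ref{trans} passes to the limit. This gives closedness and \eqref{transscale}.

If $\cc^0$ and $\cc^1$ agree on $\Omega^0$, then $(\Hil,(1-s)\cc^0+s\cc^1,Q)$ is a family of modules. Here $\dot Q=0$, and $\dot\cc(\theta)$ satisfies the bound \eqref{Fbound}. The same argument gives the last claim.
\end{proof}

\begin{proof}[Proof of the first part of Thm.~B]
The difference $c$ of the two cycles has weight at least $w=\lfloor p\rfloor+1$. By Thm.~\ref{basic} and Prop.~\ref{fund}, $\Ch(c)=\Ch^t(c)=O(t^{(w-p)/2})$. Let $t\to0$.
\end{proof}

\section{Localization over Non-commutative Differential Forms}\label{SecUniv}

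In this section we prove Thm.~A. We write $a$ for $\cc(a)$ and put $m=n+2$. Let $\Sch^0=\Lin(\Hil)$, and for $k\ge1$ let $\Sch^k$ be the Schatten class of exponent $\max\{(n+1)/k,1\}$. Then $\Sch^k\Sch^l\subset\Sch^{k+l}$, and $\Sch^{n+1}$ is the trace class. If $C_\ell\to C$ $*$-strongly and $T\in\Sch^k$ with $k\ge1$, then $C_\ell T\to CT$ and $TC_\ell\to TC$ in $\Sch^k$. We use this to pass to the limit in compressions.

\subsection{Bounded Modules}

\begin{definition}
A module $(\Hil,\cc,J)$ over $\Omega_\A$, with $J$ bounded, is \emph{of Schatten type} if $G=1-J^2$ has finite rank and the maps $\cc:\Omega^j_\A\to\Sch^j$ and $[J,\cc(\cdot)]:\Omega^j_\A\to\Sch^{j+1}$ are continuous. We also fix projections $P_\ell$ commuting with $J$, as in \S\ref{SecMod}.
\end{definition}

Consider the family with operator $\lambda J$ and map $\lambda^j\cc$ on $\Omega_\A^j$. Expand its cochains in powers of $\lambda$:
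\begin{equation}\label{ZY}
e^{\lambda^2}E^\lambda=\sum_{k\ge0}\lambda^kZ_k,\qquad\lambda e^{\lambda^2}\Psi^\lambda=\sum_{k\ge1}\lambda^kY_k.
\end{equation}
The coefficients are computed from
\begin{equation}\label{Gexp}
e^{\lambda^2}\{B_1,\dots,B_M\}_{\lambda^2J^2}=\sum_{l_0,\dots,l_M\ge0}\frac{\lambda^{2|l|}}{(M+|l|)!}\,G^{l_0}B_1G^{l_1}\cdots B_MG^{l_M}.
\end{equation}
On a homogeneous chain, each factor is homogeneous in $\lambda$. A factor of degree $k$ has parity $k$ and lies in $\Sch^k$. The only exception is the special entry $\lambda J$, which has degree one and is merely bounded. So $Z_k$ takes values in $\Sch^k$, $Y_k$ takes values in $\Sch^{k-1}$, and both have parity $k$.

For even $k$, put $\chi_k=(k/2)!\Str Z_k$ whenever this is defined. In finite dimensions, Prop.~\ref{trans} gives $k\Str Z_k-2\Str Z_{k-2}=\Str Y_k\circ\partial$. For even $k\ge2$ this reads
\begin{equation}\label{period}
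\chi_k-\chi_{k-2}=\Bigl(\int_0^\infty e^{-\lambda^2}\lambda^{k-1}\dd\lambda\Bigr)\Str Y_k\circ\partial.
\end{equation}

\begin{lemma}\label{bounded}
\begin{enumerate}
\item[(a)] For a module of Schatten type, $\chi_m$ is a cocycle in $\NN(\Omega_\A)$. On each finite chain it is the limit of its compressions.
\item[(b)] Let $(\Hil,\cc^s,J_s)$ be modules of Schatten type which are polynomial in $s\in[0,1]$ and have the same $P_\ell$. If $\cc^s|_\A$ is constant and $\dot J_s$ has finite rank, then the class of $\chi_m$ does not depend on $s$.
\item[(c)] If $J^2=1$ and $\cc$ is given by \eqref{universal} with $J$ in place of $Q$, then $\chi_m\sim\mu_\tau$ with $\tau$ as in \eqref{tau}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{Gexp}, $Z_m$ is a sum of at most $C^{N+1}$ products with coefficients at most $1/M!$, where $M\ge N/2$. H\"older's inequality gives \eqref{analytic}, and it shows that the compressions converge in trace norm. Closedness follows from Prop.~\ref{trans}. The vanishing on $\UU$ follows by comparing coefficients of $\lambda$ in Prop.~\ref{normal}.

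(b) Form $\Psi$ with respect to $s$, and take the coefficient of $\lambda^m$ in $e^{\lambda^2}\Psi$. Now the special entry of degree $k$ lies in $\Sch^k$ as well. The argument of (a) shows that the supertrace of this coefficient is analytic, vanishes on $\UU$, and has coboundary $\partial_s\Str Z_m$. The bounds are uniform in $s$, so we can integrate.

(c) Here $\cc$ is multiplicative and $[J,\cc(\omega)]=\cc(d\omega)$. Thus $F(\theta)=-\cc(\theta'')$ and $F(\theta_1,\theta_2)=0$. It follows that $N!\,Z_n$ is $\cc$ applied to the degree $n$ part of $\theta_0'\theta_1''\cdots\theta_N''$.

For a compression, $\Str Z_n=\frac12\Str(J[J,Z_n])$. Since $J$ commutes with $P_\ell$, the Leibniz rule writes $[J,Z_n]$ as a sum of products of projections $P_\ell$ and operators $\cc(\omega_i)$ with $\sum_i|\omega_i|=n+1$. These converge in trace norm. So the compressions of $\chi_n$ converge to $\mu_\tau$. As $Y_m$ takes values in $\Sch^{n+1}$, the argument of (a) applies to $\Str Y_m$, and \eqref{period} with $k=m$ passes to the limit. Finally, $\tau$ is a closed graded trace \cite[Part~I]{C85}, and so $\mu_\tau$ vanishes on $\UU$ by inspection.
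\end{proof}

\subsection{The Deformation to the Sign}

For an odd self-adjoint operator $X$ having bounded commutators with $\A$, let $\Mod(X)$ be the truncated module with operator $X$. Its map is
\[
\cc_X(a)=a,\qquad\cc_X(a\,db)=a[X,b],\qquad\cc_X=0\ \text{ on }\Omega_\A^j\text{ for }j\ge2.
\]
Let $J$ be the sign of $Q$, taken to be zero on the kernel, and let $\Pi_0$ be the projection onto the kernel. With $Q'=Q+\Pi_0$,
\[
[J+\Pi_0,a]=-\frac1\pi\int_{-\infty}^\infty(Q'+iy)^{-1}[Q',a](Q'+iy)^{-1}\dd y.
\]
Since $n+1>p$, the $\Sch^1$-norm of $(Q'+iy)^{-1}$ is $O((1+|y|)^{-\delta})$ for some $\delta>0$. Hence $\|[J,a]\|_{\Sch^1}\le\nu(a)$. Moreover $[J,a[J,b]]=[J,a][J,b]-a[\Pi_0,b]$. So $\Mod(J)$ is of Schatten type. The following is the main step in the proof of Thm.~A.

\begin{theorem}[Retraction]\label{retract}
The Chern character of $\Mod(Q)$ is cohomologous in $\NN(\Omega_\A)$ to the cocycle $\chi_m$ of $\Mod(J)$.
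\end{theorem}

Choose a smooth, odd, non-decreasing function $h$ with $h(x)=x$ for $|x|\le1/2$ and $h(x)=1$ for $x\ge1$. For $\lambda>0$ put
\[
X=X_\lambda=\lambda h(Q/\lambda).
\]
For small $\lambda$ we have $X=\lambda J$. Let $\Psi_X$ be the cochain $\Psi$ of the family $\Mod(X_\lambda)$, let $Y_k$ be the coefficients \eqref{ZY} of $\Mod(J)$, and set
\[
T^\lambda=\lambda\Psi_X-e^{-\lambda^2}\sum_{k=1}^m\lambda^kY_k.
\]
We denote by $T^\lambda_\ell$ the same expression formed from the compressions.

\begin{proposition}\label{key}
On each finite chain, $T^\lambda$ is trace-class and $T^\lambda_\ell\to T^\lambda$ in trace norm. Uniformly in $\ell$ and $\lambda>0$,
\begin{equation}\label{keyest}
\|T^\lambda_\ell(\theta_0,\dots,\theta_N)\|_1\le\frac\lambda{1+\lambda^2}\,\frac{\nu(\theta_0)\cdots\nu(\theta_N)}{\lfloor N/2\rfloor!}.
\end{equation}
\end{proposition}

\begin{proof}
Fix a homogeneous chain, put $r^2=N+1$, and form $|\cdot|_r$ with $X$. We work with a compression and suppress $\ell$. Let $\Pi$ be the spectral projection of $Q$ for $(-\lambda,\lambda)$. Its rank $\rho$ is at most $C(1+\lambda)^p$. We have $X=\lambda J$ and $X^2=\lambda^2$ on the range of $1-\Pi$, while $|Q|/2\le|X|\le\lambda$ on the range of $\Pi$.

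\emph{Bounds on the entries.} Since $h'$ is smooth and compactly supported, Fourier inversion and the bound $\|[e^{iyQ},a]\|\le|y|\,\|[Q,a]\|$ give $\|[X,a]\|\le\nu(a)$. Hence $\|\cc_X(\theta)\|\le\nu(\theta)$, and \eqref{Fbound} holds uniformly in $\lambda$.

Next, $\dot X=g(Q/\lambda)$ with $g(x)=h(x)-xh'(x)$. The function $g$ is bounded and vanishes where $|h|<1/2$. Also $a$ and $a^*$ have norm at most $\nu(a)$ for the norm $\|(X+ir)\cdot\|$. Using $\dot\cc_X(a\,db)=a\dot Xb-ab\dot X$, we obtain
\begin{equation}\label{special}
|\lambda\dot X|_r\le\frac{C\lambda}{1+\lambda^2},\qquad|\lambda\dot\cc_X(\theta)|_r\le\frac{\lambda}{1+\lambda^2}\,\nu(\theta).
\end{equation}

Each term $A_0\{A_1,\dots,A_M\}_{X^2}$ of $\lambda\Psi_X$ corresponds to a term $B_0\{B_1,\dots,B_M\}_{\lambda^2J^2}$ of $\lambda\Psi^\lambda$, obtained by replacing both $X$ and $\lambda\dot X$ with $\lambda J$. Let $k_i$ be the degree of $B_i$ in $\lambda$, and put $k=\sum k_i$. Then $k\ge1$ unless both terms vanish. If $k_i=0$, then $A_i=B_i$. The trace norms of $X-\lambda J$ and $\lambda\dot X-\lambda J$ are at most $C\lambda\rho$. So there is a constant $\kappa$ such that for $k_i>0$,
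\begin{equation}\label{schatten}
\|A_i-B_i\|_1+\|B_i\|_{\Sch^{k_i}}\le C\lambda(1+\lambda)^\kappa\prod\nu(\theta_j).
\end{equation}
The product runs over the forms occurring in $B_i$. If $B_i=\lambda J$, one reads $\Sch^0$ for $\Sch^1$.

By \eqref{Gexp}, $T^\lambda$ is a signed sum of at most $C^{N+1}$ terms of the following three kinds.

\emph{First kind: $A_0K$, where}
\[
K=\{A_1,\dots,A_M\}_{X^2}-e^{-\lambda^2}A_1\cdots A_M/M!.
\]
In the simplex integral, replace the factors $e^{-uX^2}$ by $e^{-u\lambda^2}$ one at a time, starting from the left. This shows that the range of $K$ lies in $\sum_{j=0}^MA_1\cdots A_j\Pi\Hil$. So $K$ has rank at most $L=(M+1)\rho$. Since $\|A_i\|\le(\lambda^2+r^2)|A_i|_r$, we can estimate the subtracted product by means of
\begin{equation}\label{gauss}
e^{-\lambda^2}(\lambda^2+r^2)^M/M!\le2^Me^{r^2/2}e^{-\lambda^2/2}.
\end{equation}
The sum of the $L$ largest singular values is a norm, and on $K$ it equals the trace norm. The $L$ lowest eigenvalues of $X^2$ on $\Hil^{M+1}$ are those on $(\Pi\Hil)^{M+1}$. Lemma~\ref{finite} therefore gives
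\[
\|K\|_1\le(M+1)2^Me^{r^2/2}\bigl(\Tr e^{-Q^2/8}+\rho e^{-\lambda^2/2}\bigr)\prod_{i=1}^M|A_i|_r.
\]
The expression in parentheses is bounded in $\lambda$. By \eqref{Fbound}, \eqref{special} and \eqref{stirling}, $A_0K$ satisfies \eqref{keyest}.

\emph{Second kind:}
\[
\frac{e^{-\lambda^2}}{M!}(A_0\cdots A_M-B_0\cdots B_M)\quad\text{if }k\le m,\qquad\frac{e^{-\lambda^2}}{M!}A_0\cdots A_M\quad\text{if }k>m.
\]
If $k\le m$, at most $m$ factors have positive degree. We telescope the difference and apply \eqref{schatten} to these factors. If $k>m$, we select at most $m+1$ factors of positive degree whose degrees add up to more than $m$. Even if $\lambda\dot X$ is among them, \eqref{schatten} and H\"older's inequality give a trace norm bound. In both cases the other factors are estimated in operator norm. By \eqref{gauss}, the trace norm is at most
\[
C\lambda(1+\lambda)^{\kappa'}e^{-\lambda^2/2}\;2^Me^{r^2/2}\,r^{2m+3-N}\,\nu(\theta_0)\cdots\nu(\theta_N),
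\]
with $\kappa'$ independent of $N$. By \eqref{stirling}, this implies \eqref{keyest}.

\emph{Third kind: the terms of $e^{-\lambda^2}\lambda^kY_k$, $1\le k\le m$, which contain $G=\Pi_0$.} Since $G$ has finite rank, their trace norm is at most $e^{-\lambda^2}\lambda^k\prod_j\nu(\theta_j)/M!$. This completes the proof of \eqref{keyest}.

The same decomposition holds without compression. After telescoping, every term contains one of the trace-class factors $e^{-uX^2}-e^{-u\lambda^2}$, $A_i-B_i$, $G$, or else Schatten class factors whose product is trace-class. As $\ell\to\infty$ these factors converge in their norms, and the others converge $*$-strongly. Hence $T^\lambda_\ell\to T^\lambda$ in trace norm.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{retract}]
Define
\[
\eta=\int_0^\infty\Str T^\lambda\,\frac{\dd\lambda}\lambda.
\]
By Prop.~\ref{key}, $\eta$ is analytic, and on each finite chain it is the limit of its compressions $\eta_\ell$. The identities of Prop.~\ref{normal} hold for $\Psi_X$ and for each $Y_k$, with the same operator $\cc(f)$. So they hold for $T^\lambda$. As $T^\lambda$ is trace-class, $\eta$ vanishes on $\UU$.

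Fix $\ell$. The Chern character of the compression of $\Mod(X_\lambda)$ tends to $\chi_{0,\ell}$ as $\lambda\to0$. As $\lambda\to\infty$, we have $X_\lambda\to Q$ and $[X_\lambda,a]\to[Q,a]$ on the domain of $Q$. So it then tends to the compression $\Ch_\ell$ of the Chern character of $\Mod(Q)$. Prop.~\ref{trans} and \eqref{period} give
\[
\eta_\ell\circ\partial=(\Ch_\ell-\chi_{0,\ell})-(\chi_{m,\ell}-\chi_{0,\ell})=\Ch_\ell-\chi_{m,\ell}.
\]
Let $\ell\to\infty$, using Lemma~\ref{infinite} and Lemma~\ref{bounded}(a).
\end{proof}

\begin{proof}[Proof of Thm.~A]
By Thm.~\ref{basic} and Thm.~\ref{retract}, $\Ch_{\Mod_\T}$ is cohomologous to the cocycle $\chi_m$ of $\Mod(J)$. Suppose first that $Q$ is invertible. Join the map $\cc_J$ linearly to the map of Lemma~\ref{bounded}(c). Parts (b) and (c) of that lemma then prove the theorem.

In general, let $\mathcal B$ be the norm closure of the $*$-algebra of even bounded operators which preserve the domain of $Q$ and have bounded commutator with $Q$. A unital $C^*$-algebra carrying a finitely summable spectral triple has a tracial state \cite{C89}. Let $\tau_0$ be such a state on $\mathcal B$. The proofs of Prop.~\ref{normal}, Prop.~\ref{trans} and Lemma~\ref{bounded} for bounded modules use only algebraic identities, H\"older's inequality and the trace property. So they remain valid for the projective tensor products $\Sch^k\otimes\mathcal B$ and the supertrace $\Str\otimes\tau_0$.

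Let $\mathcal K$ be a copy of $\ker Q$ with the opposite grading. Represent $\A$ in $\Lin(\Hil\oplus\mathcal K)\otimes\mathcal B$ by
\[
\hat a=(\cc(a)\otimes1)\oplus(1\otimes\cc(a)).
\]
Let $W$ be the odd self-adjoint partial isometry exchanging $\ker Q$ and $\mathcal K$, and put $J_s=(J\oplus0)+sW$. The modules $\Mod(J_s)$ are of Schatten type, and $J_1^2=1$. At $s=0$ the module is a direct sum. The Chern character of the summand $\mathcal K$ equals $-\ind(Q)\mu_{\tau_0\circ\cc}$ for all $\lambda$, where $\ind(Q)$ is the graded dimension of $\ker Q$ and $\tau_0\circ\cc$ is a trace of degree zero. This is therefore also the contribution of $\mathcal K$ to $\chi_m$. Apply Lemma~\ref{bounded}(b) to the family $\Mod(J_s)$, and then treat $J_1$ as in the invertible case. We obtain $\Ch_{\Mod_\T}\sim\mu_\tau$ with
\begin{equation}\label{taugeneral}
\tau=\ind(Q)\,\tau_0\circ\cc+\hat\tau,
\end{equation}
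where $\hat\tau$ is given by \eqref{tau} with $J_1$, $\hat a_i$ and $\Str\otimes\tau_0$.
\end{proof}

\section{A Residue Formula}\label{SecResidue}

We return to a general dg algebra and a module of dimension $\le p$. Let $\Hil^s$, $s\in\Z$, be the Sobolev scale of $(1+Q^2)^{1/2}$. An operator on $\Hil^\infty=\bigcap_s\Hil^s$ has \emph{order $\le k$} if it extends to a bounded map $\Hil^{s+k}\to\Hil^s$ for all $s$. Write $A^{(k)}$ for the $k$-fold commutator $[Q^2,\dots[Q^2,A]\dots]$, and put $\Delta=Q^2+\Pi_0$. The following conditions are modelled on \cite{CM95}.

\begin{definition}
The module is \emph{regular} if each $\cc(\theta)$ preserves $\Hil^\infty$ and $\cc(\theta)^{(k)}$ has order $\le k$ for all $k$. Let $\mathcal D_j$ be the span of the products of operators $Q$ and $\cc(\theta)^{(k)}$ in which the number of factors $Q$ plus the sum of the $k$ is at most $j$. The module has the \emph{continuation property} if there are $\delta>0$ and a closed discrete subset $\Sigma$ of $\{\re z>-\delta\}$ such that all functions
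\[
\Str(P\Delta^{-z-j/2}),\qquad P\in\mathcal D_j,\quad\re z>p/2,
\]
extend holomorphically to $\{\re z>-\delta\}\setminus\Sigma$.
\end{definition}

On a homogeneous chain of weight $w$, the \emph{residue cocycle} is
\begin{equation}\label{residue}
\begin{split}
\mu(\theta_0,\dots,\theta_N)={}&\sum_{M,I}\ \sum_{|k|\le p-w}(-1)^{M+|k|}\alpha(k)\\
&\times\Res_{z=0}\Gamma(z+a)\Str\bigl(\cc(\theta_0)F(\theta_{I_1})^{(k_1)}\cdots F(\theta_{I_M})^{(k_M)}\Delta^{-z-a}\bigr),
\end{split}
\end{equation}
where $a=m_N/2+M+|k|$ and
\[
\alpha(k)^{-1}=k_1!\cdots k_M!\,(k_1+1)(k_1+k_2+2)\cdots(|k|+M).
\]
Entries $\sigma f$ with $f\in\Omega^0$ have weight zero. So, unlike in the ungraded case, $\mu$ can have components of every length, and all estimates must be uniform in $N$. Put $K=\lfloor p\rfloor+1$.

\begin{lemma}[Uniform expansion]\label{expansion}
Suppose that $A_i^{(k)}$ has order $\le o_i+k$ for all $k$, where $o_i\ge0$ and $o=o_0+\dots+o_M\le K$. Let $n_i$ be the largest of the norms of $A_i^{(k)}:\Hil^{s+o_i+k}\to\Hil^s$ with $k\le K$ and $|s|\le2K$. Then for $0<t\le1$,
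\[
\Str\bigl(A_0\{A_1,\dots,A_M\}_{tQ^2}\bigr)=\sum_{|k|<K}(-t)^{|k|}\alpha(k)\Str\bigl(A_0A_1^{(k_1)}\cdots A_M^{(k_M)}e^{-tQ^2}\bigr)
\]
up to an error of at most $t^{(K-o-p)/2}\,C^{M+1}n_0\cdots n_M/M!$.
\end{lemma}

\begin{proof}
Fix $u$ in the simplex and consider, for $x\in[0,1]$,
\[
A_0e^{-xu_1tQ^2}A_1e^{-x(u_2-u_1)tQ^2}\cdots A_Me^{-(1-xu_M)tQ^2}.
\]
Differentiation in $x$ replaces each $A_i$, $i\ge1$, in turn by $-tu_iA_i^{(1)}$. Apply Taylor's formula at $x=0$, on vectors in $\Hil^\infty$. The integral of $u^k/k!$ over the simplex is $\alpha(k)$, which gives the main terms.

The $K$-th derivative is a sum of $M^K$ products with coefficients at most $t^K$, in which the factors other than heat operators have total order $\le o+K$. In each product, one heat operator has time $v\ge t/(M+1)$. Its trace norm as a map $\Hil^s\to\Hil^{s+o+K}$ is at most $Cv^{-(o+K+p)/2}$. The other heat operators are contractions on each $\Hil^s$. The powers of $M+1$ are absorbed in $C^{M+1}$, and the simplex has volume $1/M!$.
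\end{proof}

Now assume the hypotheses of Thm.~C. Decrease $\delta$ so that $2\delta\le K-p$, and let $\mathcal W=\{\re z>-\delta\}\setminus(\Sigma\cup\{0\})$. This set is connected. By Prop.~\ref{fund}, we can define for $\re z>p/2$
\[
\psi(z)=\int_0^1t^{z-1}\Ch^t\,\dd t,\qquad\eta(z)=\int_0^1t^z\Cs^t\,\dd t.
\]

\begin{proposition}\label{continuation}
On each finite chain, $\psi(z)$ and $\eta(z)$ extend holomorphically to $\mathcal W$. They satisfy \eqref{analytic} uniformly on compact subsets of $\mathcal W$.
\end{proposition}

\begin{proof}
In weights $w\ge K$, this follows from Prop.~\ref{fund}. Consider a homogeneous chain of weight $w\le p$. Both $\Ch^t$ and $t\Cs^t$ are sums of at most $C^{N+1}$ terms
\[
t^{(w+o)/2}\Str\bigl(A_0\{A_1,\dots,A_M\}_{tQ^2}\bigr)
\]
with bounded coefficients. Each $A_i$ is either $Q$ or $F(\theta)$ with $\theta\in\Omega$, and then $o_i=1$; or it is $\cc(\theta)$ or $F(\theta_1,\theta_2)$, and then $o_i=0$. In a non-zero term, every entry of weight zero other than $Q$ has the form $\cc(f)$ with $f\in\Omega^0$. Thus all but at most $K$ of the $A_i$ have this form, and $o\le K$.

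By the closed graph theorem, the norms $n_i$ of Lemma~\ref{expansion} are bounded by products of continuous seminorms of the forms involved. The total error is therefore at most $t^{(K-p)/2}$ times the right side of \eqref{analytic}. Its Mellin transform is holomorphic for $\re z>-\delta$ and has the required bound.

There remain at most $C^{N+1}$ terms $\alpha(k)t^a\Str(Pe^{-tQ^2})$, with $a=(w+o)/2+|k|$, $P\in\mathcal D_{2a}$ and $\alpha(k)\le1/M!$. The function
\begin{equation}\label{mellin}
\int_0^1t^{z+a-1}\Str(Pe^{-tQ^2})\,\dd t
\end{equation}
differs from $\Gamma(z+a)\Str(P\Delta^{-z-a})$ by a function holomorphic for $\re z>-1$. So it extends to $\mathcal W$.

All but at most $2K$ factors of $P$ have the form $\cc(f)$. Combine each run of such factors into one factor $\cc(f_i\cdots f_j)$. Then $P$ is a value of one of finitely many multilinear maps on products of the spaces $\Omega^j$, $j\le p$. This finite list does not depend on $N$, and neither does the set of possible $a$. For each map in the list and each admissible $a$, \eqref{mellin} defines a multilinear map into the Fr\'echet space of holomorphic functions on $\mathcal W$. Its value at any $z$ with $\re z>p/2$ is continuous in each variable. By the identity theorem and the closed graph theorem, the map is separately continuous, hence jointly continuous. Finally, choose $\nu$ submultiplicative on $\Omega^0$. Then $\nu(f_i\cdots f_j)\le\nu(f_i)\cdots\nu(f_j)$, and \eqref{analytic} follows.
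\end{proof}

\begin{proof}[Proof of Thm.~C]
Multiply \eqref{transscale} by $zt^{z-1}$ and integrate over $(0,1)$. For $\re z>p/2$ this gives
\[
\Ch-z\psi(z)=\eta(z)\circ\partial.
\]
This identity persists on $\mathcal W$, and so does the vanishing of $\psi(z)$ and $\eta(z)$ on $\UU$. Divide by $z$ and integrate over a small circle around the origin:
\[
\Ch-\Res_{z=0}\psi(z)=\Bigl(\Res_{z=0}\frac{\eta(z)}z\Bigr)\circ\partial.
\]
Both residues are analytic cochains by Prop.~\ref{continuation}. In the proof of that proposition, only the terms \eqref{mellin} with $w+|k|\le p$ can be singular at zero. For the non-zero terms of $\Ch^t$ we have $(w+o)/2=m_N/2+M$. Hence the first residue is \eqref{residue}. The statement on Dirac operators is the corollary below.
\end{proof}

\begin{corollary}\label{dirac}
For the Dirac operator on a closed even-dimensional spin manifold $X$, one has $\mu=\mu_\tau$ with $\tau=(2\pi i)^{-\dim(X)/2}\int_X\hat A(X)\wedge(\,\cdot\,)$.
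\end{corollary}

\begin{proof}
The module is regular because $Q^2$ has scalar principal symbol. The elements of $\mathcal D_j$ are differential operators of order $\le j$, so the heat kernel expansion gives the continuation property with $\Sigma\subset\frac12\Z$, and all singularities are poles. By \cite[Prop.~9.2]{GL} and \cite{LY}, $\Ch^t(c)\to\mu_\tau(c)$ as $t\to0$ for every finite chain $c$. Hence $z\psi(z)(c)\to\mu_\tau(c)$ as $z\downarrow0$.
\end{proof}

\begin{remark}
By Thm.~\ref{basic}, we may truncate $\Mod$ before applying Thm.~C. So regularity and continuation are only needed for forms of degree at most one. If $\Omega^1$ is spanned by the elements $f\,dg$, they are conditions on the spectral triple over $\Omega^0$ alone.
\end{remark}

\section{The Limits of Localization}\label{SecEx}

We first show that the bound in Thm.~B is sharp. The example also shows that the order $p$ in Thm.~C cannot be lowered when $p$ is even.

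\begin{proof}[Proof of the second part of Thm.~B]
Take the Dirac operator on the flat torus $X=(S^1)^p$. Let $u_j:X\to S^1\subset\C$ be the coordinates, and put $\beta_j=u_j^{-1}du_j$. Extend scalars to the differential forms on the cube $[0,1]^p$, with coordinates $s_j$ and differential $d_s$. Set
\[
\xi=\sum_j(s_j\beta_j+\sigma\,ds_j\,\beta_j),\qquad c=\int_{[0,1]^p}(1,\xi^\bullet).
\]
The chain $c$ is entire. It has weight $\ge p$, since each of its terms contains all the $\sigma\beta_j$.

We have $\xi^2=0$ and $(d_s+d_\T)\xi=0$. So \eqref{generating} gives $(d_s+\partial)(1,\xi^\bullet)=0$. By Stokes' theorem, $\partial c$ is a signed sum over $j$ of integrals of $(1,\xi_1^\bullet)-(1,\xi_0^\bullet)$, where $\xi_0$ and $\xi_1$ are the restrictions of $\xi$ to $s_j=0$ and $s_j=1$. Apply (N3) with $f=u_j$ to the chains $(u_j^{-1},\xi_1^{\otimes i},\xi_0^{\otimes l})$ at position $i$, and sum over $i,l\ge0$. Since $du_j-\xi_1u_j+u_j\xi_0=0$, the sum is $(1,\xi_1^\bullet)-(1,\xi_0^\bullet)$. Thus $c$ is a cycle. By Thm.~C and Corollary~\ref{dirac},
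\[
\Ch(c)=\pm(2\pi i)^{-p/2}\int_X\beta_1\wedge\dots\wedge\beta_p\ne0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Thm.~D]
Let $X=S^1\times S^1$, and let $D$ be the flat Dirac operator on $\Hil=L^2(X,\C^2)=\ell^2(\Z^2)\otimes\C^2$. Put $Q=D(1+D^2)^{-1/4}$. This is an elliptic pseudodifferential operator of order $1/2$, the operator $Q^2$ is scalar, and $\Tr e^{-tQ^2}=O(t^{-2})$.

Let $\mathcal O$ be the Fr\'echet algebra of operators $A$ for which all maps $A^{(k)}:\Hil^{s+k}\to\Hil^s$ are bounded. The algebra $\Omega^0=C^\infty(X)$ embeds continuously in $\mathcal O$. Let $\Omega^1$ be the closure in $\mathcal O$ of the odd operators with finitely many non-zero matrix entries in the Fourier basis. As trigonometric polynomials are dense in $\Omega^0$, this is an $\Omega^0$-bimodule. For $f\in\Omega^0$, the operators $[Q,f]^{(k)}$ have negative pseudodifferential order, so they are compact on each $\Hil^s$. Hence $P_\ell[Q,f]P_\ell\to[Q,f]$ in $\mathcal O$, and $[Q,f]\in\Omega^1$.

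Set $\Omega=\Omega^0\oplus\Omega^1$, with $df=[Q,f]$ and with the product of two one-forms equal to zero. Let $\cc$ be the inclusion. This is a regular module of dimension $\le4$, and it satisfies (A1).

We claim that a local cochain $\varphi\in\NN(\Omega)$ vanishes in all positive weights. Suppose that $\varphi$ vanishes in weights $>w$, where $w\ge1$. On chains of weight $w$, the relations (N3) then allow us to move functions cyclically from one entry to the next. So in weight $w$, $\varphi$ is invariant under simultaneous conjugation of all entries by $u=e^{ix_1}$. A homogeneous chain of weight $w$ has $w$ entries in $\Omega^1$ or $\sigma\Omega^1$, and its other entries commute with $u$. Fixing the other entries gives a continuous multilinear form $L(A_1,\dots,A_w)$ on $\Omega^1$ which is invariant under conjugation by $u$.

Let $A_1,\dots,A_w$ be finite matrices. Choose independent uniform signs $\epsilon_{a,j}$ for $1\le a\le q$ and $j<w$, and put $\epsilon_{a,w}=\prod_{j<w}\epsilon_{a,j}$. The operators
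\[
\tilde A_j=\sum_{a=1}^q\epsilon_{a,j}\,u^aA_ju^{-a}
\]
have bandwidth and entries bounded independently of $q$. The symbol of $Q^2$ is Lipschitz on $\Z^2$, so these operators form a bounded subset of $\Omega^1$. Averaging over the signs removes all terms with unequal indices $a$. Hence the mean of $L(\tilde A_1,\dots,\tilde A_w)$ is $q\,L(A_1,\dots,A_w)$. Letting $q\to\infty$ gives $L=0$ on finite matrices, and then everywhere by density. Descending induction on $w$ proves the claim.

Now let $e\in\mathrm{Mat}_k(C^\infty(X))$ be an orthogonal projection of rank one. Its Bismut--Chern character
\[
\Ch(e)=\sum_N(-1)^N\tr\bigl(e,\mathfrak R^{\otimes N}\bigr),\qquad\mathfrak R=(2e-1)de+\sigma(de)^2,
\]
is a cycle, and $\Ch_{\Mod_\T}(\Ch(e))=\ind(eQe)$ \cite[Thm.~7.4 and Thm.~8.1]{GL}. Up to sign, this index is the degree of the line bundle defined by $e$, so it takes every integer value. On the other hand, the component of $\Ch(e)$ of weight zero is $(\tr e)=(1)$. By the claim, a local cochain takes the same value on all these cycles. It is therefore not cohomologous to $\Ch_{\Mod_\T}$.
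\end{proof}

\end{document}
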